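\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{il}[thm]{Illustration}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pz}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathbb D}
\title{Minimax unfolding of convex particles from planar sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the size distribution of particles similar to a convex body $K$ can be estimated from the areas of their planar sections. For balls this is Wicksell's problem, whose rates are classical. For general $K$ only consistency was known. The model has multiplicative errors, but the Mellin transform of the error need not obey a regular lower bound on any admissible vertical line. We therefore invert it along a staircase that avoids its zeros. This gives minimax rates, up to constants, for every polytope and every analytic body of positive curvature. The rates depend on an index of $K$, which is $1/2$ for balls, $1$ for cubes and spheroids, and $3/2$ for generic smooth bodies. A data-driven version loses at most a logarithm. For an arbitrary convex body we characterise when a polynomial rate exists.
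\end{abstract}
{\footnotesize\noindent\emph{Keywords:} stereology, Wicksell's problem, Mellin transform, deconvolution with zeros, minimax theory, adaptation}

\section{Introduction}

This paper deals with the size distribution of particles that are hidden in an opaque material and seen only on a planar cut. The particles are isotropically rotated copies $\lambda K$ of a known convex body $K\subset\R^3$. The size $\lambda$ has an unknown c.d.f.\ $H$ with density $h$ and finite mean. The cut meets a particle with probability proportional to $\lambda$, and the square root of the area of an observed profile is distributed as
\begin{equation}\label{eq:model}
Y=XU .
\end{equation}
Here $X$ has the size-weighted density $f(x)=xh(x)/\int\lambda\,dH(\lambda)$, and $U^2$ is the area of an isotropic uniform random section of $K$, independent of $X$; see \cite{San,JJV}. Recovering $H$ from an i.i.d.\ sample $Y_1,\dots,Y_n$ is called \emph{unfolding}.

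Wicksell \cite{W1,W2} posed the problem for balls and ellipsoids. For balls it reduces to an Abel equation and is well understood. Hall and Smith \cite{HS} treat density estimation. Groeneboom and Jongbloed \cite{GJ} obtain the squared rate $\log n/n$ for the c.d.f., and efficiency is studied in \cite{GoLe,GJV}. Santal\'o \cite{San} derives the integral equation for general $K$, and numerical methods for shapes such as cubes are described in \cite{OM}. Kise\v{l}\'ak and Baluchov\'a \cite{KB} solve the equation by Mellin methods. The closest work to ours is by van der Jagt, Jongbloed and Vittorietti \cite{JJV}. They prove identifiability, give a Mellin inversion formula, and show that a maximum likelihood estimator is strongly consistent. To our knowledge the rate at which Santal\'o's problem can be solved has remained open, even for the cube.

Our starting point is the method of Brenner Miguel, Comte and Johannes \cite{BCJ} for linear functionals under multiplicative errors; see also \cite{BG20}. They write the functional as an integral of the Mellin transform of $f$, divide the empirical Mellin transform by that of the error, and cut off high frequencies. Their rates require two-sided pointwise bounds for the transform of the error on a vertical line. These bounds fail already for some ellipsoids, because several sections of critical area interfere. Zeros are a known difficulty in additive deconvolution too \cite{HM,DM,BG21,GK}. There the rates of Fan \cite{Fan} have been recovered when the zeros lie on arithmetic progressions, a structure we cannot count on here.

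We keep the estimator of \cite{BCJ} and change its path of integration. The transform of $f$ is holomorphic in a thin strip, so the path can be bent around the zeros, and this changes the variance only by a constant factor. Staircase paths and lower bounds on windows are classical in the theory of convolution equations, where they go back to H\"ormander and to Ehrenpreis \cite{Ehr}. We then show that the required bounds hold for all polytopes and for large classes of smooth bodies, and we prove matching lower bounds. If $f$ has local smoothness $\beta$, the minimax mean squared errors at a point include the following.
\begin{center}
\begin{tabular}{lccc}
\toprule
particle & index $\gamma$ & density & c.d.f.\\
\midrule
ball (classical) & $1/2$ & $n^{-\beta/(\beta+1)}$ & $\log n/n$\\
cube, spheroid & $1$ & $n^{-2\beta/(2\beta+3)}$ & $n^{-(2\beta+2)/(2\beta+3)}$\\
triaxial ellipsoid, generic smooth body & $3/2$ & $n^{-\beta/(\beta+2)}$ & $n^{-(\beta+1)/(\beta+2)}$\\
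\bottomrule
\end{tabular}
\end{center}
In particular, an arbitrarily small flattening of the ball destroys the almost parametric rate for the c.d.f.

Section \ref{dd} constructs the estimator and its data-driven version. Section \ref{mm} contains the minimax bounds and identifies the index of a particle. All proofs are given in the appendix.

\section{Data-driven estimation}\label{dd}

Throughout, $s=c+it$ is a complex variable. Positive constants $C$, and those implied by $\lesssim$ and $\asymp$, may change from line to line. They never depend on $n$, on the cut-off, or on the particular $f$ in the class under study.

\paragraph{Mellin transform}
For $\theta\in S^2$ and $r\in\R$ let $A(\theta,r)$ be the area of $\{x\in K:\langle x,\theta\rangle=r\}$, and let $\mathcal P$ be the set of pairs for which this section is non-empty. Then $U=A(\theta,r)^{1/2}$ with $(\theta,r)$ uniform on $\mathcal P$. By Brunn's theorem $A(\theta,\cdot)^{1/2}$ is concave on its support, and its maximum is bounded below uniformly in $\theta$. Hence $U$ is bounded and $\Pz(U\le x)\le Cx$.

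For a positive random variable $V$ put $\M_V(s)=\E V^s$. Then $\M_Y=\M_X\M_U$, and $\M_U$ is holomorphic and bounded for $|c|\le1/2$. We measure its size on windows through
\[
W(t)=\max_{|u-t|\le1}|\M_U(iu)|,\qquad \omega(t)=(2+|t|)^{-\gamma}\log^\ell(2+|t|),
\]
where $\gamma\ge0$ and $\ell\in\mathbb N_0$. Two conditions are used.
\begin{itemize}
\item[\textbf{[G0]}] There is $\nu>0$ with $W(t)\gtrsim(2+|t|)^{-\nu}$ for all $t\in\R$.
\item[\textbf{[G1]}] There is $\delta_0\in(0,1/2]$ such that $|\M_U(c+it)|\lesssim\omega(t)$ and $W(t)\gtrsim\omega(t)$ for all $|c|\le\delta_0$ and $t\in\R$.
\end{itemize}
The pair $(\gamma,\ell)$ in [G1] is unique, and we call it the \emph{index} of $K$. Neither condition excludes zeros. Under [G0] alone we put $\delta_0=1/2$.

\begin{ex}\label{ex}
For an ellipsoid with semi-axes $a_1,a_2,a_3$ and $\rho(\theta)^2=\sum_ja_j^2\theta_j^2$ we have
\[
A(\theta,r)=\pi a_1a_2a_3\,\rho(\theta)^{-1}\big(1-r^2/\rho(\theta)^2\big).
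\]
If the axes are distinct, stationary phase gives, as $t\to\infty$,
\[
t^{3/2}\M_U(s)=\sum_{j=1}^3b_j\Big(\frac{\pi a_1a_2a_3}{a_j}\Big)^{s/2}+o(1),\qquad |b_j|\propto a_j^3\prod_{l\ne j}|a_j^2-a_l^2|^{-1/2}.
\]
Take $(a_j^2)=(1-\varepsilon,1,1+\varepsilon)$ with small $\varepsilon$ such that $\log a_1/\log a_3$ is irrational. For $|c|\le1$ the moduli of the three terms are nearly in proportion $1:\sqrt2:1$, so they are the sides of a triangle. By Kronecker's theorem $t^{3/2}|\M_U(c+it)|$ has lower limit zero, while its upper limit is positive. So the smoothness condition of \cite{BCJ} fails on all these lines. Condition [G1] holds, by Theorem \ref{thm:geo}.
\end{ex}

\paragraph{Linear functional}
Choose the unit of length so that the point of interest is $1$. Fix $\delta\in(0,1]$, which may be arbitrarily small. For $\beta>0$ and $L\ge1$ let $\D(\beta,L)$ consist of the densities $f$ on $(0,\infty)$ with
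\[
\int_0^\infty x^{-1}f(x)\,dx\le L,\qquad xf(x)\le L\min(1,x^{-2\delta}),\qquad \|f\|_{C^\beta[1/2,2]}\le L,
\]
where $C^\beta$ denotes the H\"older norm. The tail bound is only slightly stronger than the finiteness of the mean of $H$, which the model needs in any case.

\begin{il}\label{il}
We consider three functionals. Each is formally $\vartheta(f)=\frac1{2\pi i}\int\Psi(s)\M_X(s)\,ds$, where $|\Psi(s)|$ decays like $|t|^{-q}$.
\begin{enumerate}
\item[(i)] \emph{Density:} $\vartheta(f)=f(1)$, with $\Psi(s)=1$ and $q=0$.
\item[(ii)] \emph{Survival function:} $\vartheta(f)=\int_1^\infty f$, with $\Psi(s)=1/s$ and $q=1$.
\item[(iii)] \emph{Number of large particles:} $\vartheta(f)=N(1)$, where $N(x)=\int_x^\infty y^{-1}f(y)\,dy$, with $\Psi(s)=1/(1+s)$ and $q=1$.
\end{enumerate}
The number per unit volume of particles larger than $x$ equals $N(x)$ times the number of profiles per unit area, divided by the mean width of $K$. Moreover $H(1)=1-N(1)/N(0)$ and $h(1)=f(1)/N(0)$.
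\end{il}

\paragraph{Estimation strategy}
Decreasing $\delta$ enlarges the class, so in constructing the estimator we may assume $2\delta\le\delta_0$. A \emph{staircase} is a path $\Gamma$ from $-i\infty$ to $i\infty$ in the strip $\delta/3\le c\le2\delta/3$ with the following properties. It consists of horizontal and vertical segments, it is symmetric under conjugation, and it has length at most $3$ in each horizontal band of height one.

\begin{lem}\label{lem:stair}
Under \emph{[G1]} there is a staircase on which $|\M_U(s)|\gtrsim\omega(t)$. Under \emph{[G0]} there is one on which $|\M_U(s)|\gtrsim(2+|t|)^{-\nu'}$ for some $\nu'>0$.
\end{lem}

The staircase depends on $K$ and $\delta$, but not on the data. Let $\widehat\M_Y(s)=n^{-1}\sum_{j=1}^nY_j^s$. Fix an integer $R>(\beta+1)/2$ and the holomorphic cut-off $\kappa(s)=1-(1-e^{s^2})^R$. For $k\ge1$ define the real-valued estimator
\[
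\widehat\vartheta_k=\frac1{2\pi i}\int_\Gamma\Psi(s)\,\kappa(s/k)\,\frac{\widehat\M_Y(s)}{\M_U(s)}\,ds,
\qquad\text{and put}\qquad
\Delta(k)=\int_0^k\frac{dt}{(2+t)^{2q}\,\omega(t)^2}.
\]

\begin{pr}\label{pr:risk}
Suppose that $|\M_U(s)|\gtrsim\omega(t)$ on $\Gamma$ for some $(\gamma,\ell)$. Then for all $f\in\D(\beta,L)$ and $k\ge1$,
\[
|\E\widehat\vartheta_k-\vartheta(f)|\le b_k:=C_1Lk^{-\beta-q},\qquad
\operatorname{Var}\widehat\vartheta_k\le C_2L\,\Delta(k)/n .
\]
The constant $C_2$ does not depend on $\beta$ except through $R$.
\end{pr}

\begin{rem}
Under [G1] neither result uses the origin of $U$: both hold for every positive error variable. After taking logarithms they give the usual rates of additive deconvolution for bounded densities with an exponentially small right tail, whatever the position and multiplicity of the zeros.
\end{rem}

\paragraph{Choice of the cut-off}
As in \cite{BCJ} we use the comparison rule of Goldenshluger and Lepski \cite{GL}. We combine it with the median of means \cite{NY} to avoid further moment conditions. Let $n\ge200$, $m=\lceil24\log n\rceil$ and $\mathcal K_n=\{1,2,4,\dots\}\cap[1,n]$. Form $m$ disjoint blocks of $\lfloor n/m\rfloor$ observations, and let $\widetilde\vartheta_k$ be a median of the $m$ values of $\widehat\vartheta_k$ computed on the blocks. Put
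\begin{gather*}
V(k)=8C_2Lm\Delta(k)/n,\qquad
B(k)=\max_{k'\in\mathcal K_n,\,k'\ge k}\big((\widetilde\vartheta_{k'}-\widetilde\vartheta_k)^2-8V(k')\big)_+ .
\end{gather*}
Let $\widehat k$ minimise $B(k)+8V(k)$ over $\mathcal K_n$, and let $\widetilde\vartheta$ be the projection of $\widetilde\vartheta_{\widehat k}$ onto $[0,L]$.

\begin{thm}\label{thm:adap}
Under \emph{[G1]}, for every $0<\beta<2R-1$ and $f\in\D(\beta,L)$,
\[
\E(\widetilde\vartheta-\vartheta(f))^2\le36\min_{k\in\mathcal K_n}\big(b_k^2+V(k)\big)+L^2n^{-2}.
\]
\end{thm}

\section{Minimax theory}\label{mm}

Write $\mathcal R_n=\inf_{\widehat\vartheta}\sup_{f\in\D(\beta,L)}\E(\widehat\vartheta-\vartheta(f))^2$, where $\vartheta$ is one of the functionals in Illustration \ref{il}.

\paragraph{Upper bound}
Under [G1], Lemma \ref{lem:stair} and Proposition \ref{pr:risk} give
\[
\mathcal R_n\lesssim r_n:=\inf_{k\ge1}\big(k^{-2(\beta+q)}+\Delta(k)/n\big).
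\]
Evaluating the infimum yields
\begin{equation}\label{eq:rate}
r_n\asymp\begin{cases}
(n\log^{2\ell}n)^{-2(\beta+q)/(2\beta+2\gamma+1)}&\text{if }\gamma>q-1/2,\\
\log n/n&\text{if }q=1\text{ and }(\gamma,\ell)=(1/2,0),\\
1/n&\text{otherwise.}
\end{cases}
\end{equation}
The estimator of Theorem \ref{thm:adap} attains this rate with $n/\log n$ in place of $n$, without knowing $\beta$.

\paragraph{Lower bound}
Here we also need some regularity of the small sections.
\begin{itemize}
\item[\textbf{[G2]}] On some half-line $(-\infty,u_0]$, $\log U$ has a smooth positive density $\varphi$ with $|\varphi^{(j)}|\le C_j\varphi$ for every $j$.
\end{itemize}

\begin{thm}\label{thm:lower}
Assume \emph{[G1]} and \emph{[G2]}. For every $\beta>0$ and all sufficiently large $L$ we have $\mathcal R_n\asymp r_n$ as $n\to\infty$.
\end{thm}

The normalised distribution $H$ also involves the total number of particles, however small they are. It can be estimated at the same rate once a minimal size is known.

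\begin{co}\label{co}
Under the assumptions of Theorem \ref{thm:lower}, consider the $f\in\D(\beta,L)$ that vanish on $(0,1/2)$. Over this class the minimax mean squared error is of order \eqref{eq:rate}, with $q=0$ for $h(1)$ and with $q=1$ for $H(1)$.
\end{co}

The next result needs no assumption on the particle.

\begin{thm}\label{thm:dich}
Let $K$ be any convex body, $\beta>0$, and $L$ sufficiently large. Then $\mathcal R_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$ if and only if \emph{[G0]} holds.
\end{thm}

\paragraph{Regularity of the particle}
It remains to verify the assumptions. Call $K$ \emph{smooth} if $\partial K$ is $C^\infty$ with positive Gauss curvature, and \emph{analytic} if in addition $\partial K$ is real analytic. Let $A_*(\theta)=\max_rA(\theta,r)$.

\begin{thm}\label{thm:geo}
Conditions \emph{[G1]} and \emph{[G2]}, and hence the minimax rate \eqref{eq:rate}, hold in each of the following cases.
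\begin{enumerate}
\item[(i)] $K$ is a polytope or is analytic. Then $\gamma$ is rational and $\gamma\le3$.
\item[(ii)] $K$ is smooth and $A_*$ is constant. Then the index is $(1/2,0)$. An analytic $K$ with non-constant $A_*$ has $1/2<\gamma\le3/2$.
\item[(iii)] $K$ is smooth and $A_*$ is a Morse function. Then the index is $(3/2,0)$. This applies to triaxial ellipsoids and, for any smooth $K$, to $TK$ for Lebesgue almost every matrix $T$.
\item[(iv)] $K$ is a cube, or a spheroid other than a ball. Then the index is $(1,0)$.
\end{enumerate}
\end{thm}

\begin{rem}
An analytic particle thus attains Wicksell's rates exactly when all its maximal sections have the same area. Among centrally symmetric bodies this singles out the ball, by Funk's theorem. Non-symmetric convex bodies with constant $A_*$ do exist \cite{N}.

Two questions are left open. For a general polytope the proof reads the index off the singularities of the law of $U$, but gives no closed formula for it. We also do not know whether some irregular convex body violates [G0].
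\end{rem}

\appendix
\section{Proofs of Section \ref{dd}}

In both parts of the appendix $p(u)=e^uf(e^u)$ is the density of $\log X$ and $\mu$ is the law of $\log U$. The three functionals become $p(0)$, $\int_0^\infty p$ and $\int_0^\infty e^{-u}p(u)\,du$. We denote them by $\vartheta[p]$.

\begin{proof}[Proof of Lemma \ref{lem:stair}]
We first prove a minimum modulus estimate. Let $Q=\{|c|<\delta_0,\ |t|<4\}$ and $Q_0=[0,2\delta/3]+i[-1,2]$. Let $F$ be holomorphic on $Q$ with $|F|\le1$ and $|F(s_0)|\ge\eta$ for some $s_0\in i[-1,1]$, where $0<\eta\le1/2$. We claim that there are $y\in[0,1/2]$ and $x\in[\delta/3,2\delta/3]$ such that
\begin{equation}\label{eq:minmod}
|F|\ge\eta^C\quad\text{on }[\delta/3,2\delta/3]+iy\quad\text{and on }x+i[0,2],
\end{equation}
with $C$ depending only on $\delta$ and $\delta_0$.

Choose open rectangles with $Q_0\subset Q_1\Subset Q_2\Subset Q$. Map $Q$ conformally onto the disc, sending $s_0$ to $0$. Jensen's formula then shows that the zeros $z_1,\dots,z_J$ of $F$ in $Q_1$ number $J\le C\log(1/\eta)$. The function $F_1=F/\prod_j(s-z_j)$ satisfies $|F_1|\le C^J$ on $Q_2$ by the maximum principle, and $|F_1(s_0)|\ge\eta C^{-J}$. Harnack's inequality for the non-negative harmonic function $\log(C^J/|F_1|)$ on $Q_1$ gives $|F_1|\ge\eta^C$ on $Q_0$.

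The mean of $\sum_j\log|y-\operatorname{Im}z_j|$ over $y\in[0,1/2]$ is at least $-CJ$. So for some such $y$ we have $\prod_j|s-z_j|\ge e^{-CJ}$ on the whole line $t=y$. The same argument for the real parts provides $x$. This proves \eqref{eq:minmod}.

For $j=0,1,\dots$ apply the claim under [G1] to $F(s)=\M_U(s+ij)/(C\omega(j))$, with a fixed $\eta$. Under [G0] apply it to $\M_U(s+ij)/C$, with $\eta\asymp(2+j)^{-\nu}$. We obtain heights $t_j\in[j,j+1/2]$ and abscissae $x_j$ such that the asserted bound holds on $[\delta/3,2\delta/3]+it_j$ and on $x_j+i[j,j+2]$. Start at $x_0$, go up to height $t_1$, move horizontally to abscissa $x_1$, go up to height $t_2$, and so on. Reflection in the real axis completes the staircase.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:risk}]
For $0\le c\le1$ and $k\ge1$ we have $|\kappa(s/k)|\le Ce^{-t^2/k^2}$, which justifies the interchanges of integrals below.

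\emph{Bias.} Since $\E\widehat\M_Y=\M_X\M_U$,
\[
\E\widehat\vartheta_k=\frac1{2\pi i}\int_\Gamma\Psi(s)\kappa(s/k)\M_X(s)\,ds.
\]
By the tail bound, $\M_X$ is holomorphic in $0<c<2\delta$ and bounded on closed substrips. So $\Gamma$ may be replaced by the line $c=\delta/2$.

Put $\tau(v)=\vartheta[p(\cdot+v)]$. In all three cases $\int\tau(v)e^{sv}dv=\Psi(s)\M_X(s)$. Moreover $\kappa(s)=\int w(v)e^{sv}dv$, where $w$ is a linear combination of centred Gaussian densities. Since $\kappa(s)=1+O(s^{2R})$, the kernel $w$ has integral one and vanishing moments of orders $1,\dots,2R-1$. Fourier inversion gives
\[
\E\widehat\vartheta_k=\int w(v)\tau(v/k)\,dv .
\]
Now $|\tau|\le L$, and $\tau$ has $C^{\beta+q}$ norm at most $CL$ on $[-1/2,1/2]$. Indeed $\tau=p$, $\tau'=-p$ or $\tau'=\tau-p$ in the respective cases. Taylor's formula at $0$ proves the bound on the bias.

\emph{Variance.} Write $a(s)=\Psi(s)\kappa(s/k)/\M_U(s)$ and $\zeta(y)=\frac1{2\pi i}\int_\Gamma a(s)e^{sy}ds$. Then $\widehat\vartheta_k$ is the empirical mean of the $\zeta(\log Y_j)$. Put $\varrho(y)=\min(1,e^{-\delta y})$. The density of $\log Y$ satisfies
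\[
(p*\mu)(y)\le L\min(1,e^{-2\delta y}\,\E U^{2\delta})\le CL\varrho(y)^2 .
\]
Hence $n\operatorname{Var}\widehat\vartheta_k\le CL\|\zeta\varrho\|_2^2$.

We bound this norm by duality. Let $\phi\in L^2(\R)$ have norm one and compact support, and put $\Phi(s)=\int\phi(y)\varrho(y)e^{sy}dy$. For $0\le c\le\delta$ we have $\varrho(y)e^{cy}\le1$, so $\int|\Phi(c+it)|^2dt\le2\pi$ by Plancherel's theorem. The value of $|\Phi|^2$ at a point of $\Gamma$ is at most its mean over the disc of radius $\delta/4$ around that point. Since $\Gamma$ has bounded length in each unit band,
\[
\int_\Gamma|\Phi|^2|ds|\le C\int_0^\delta\!\int|\Phi(c+it)|^2\,dt\,dc\le C .
\]
As $\int\zeta\varrho\phi=\frac1{2\pi i}\int_\Gamma a\Phi\,ds$, the Cauchy--Schwarz inequality gives
\[
\|\zeta\varrho\|_2^2\le C\int_\Gamma|a|^2|ds|\le C\int_0^\infty\frac{e^{-2t^2/k^2}\,dt}{(2+t)^{2q}\omega(t)^2}\le C\Delta(k).
\]
The last step uses $\Delta(2k)\le C\Delta(k)$ for $k\ge1$.
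\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adap}]
Each block estimator has variance at most $V(k)/4$. By the inequalities of Chebyshev and Hoeffding,
\[
\Pz\big(|\widetilde\vartheta_k-\E\widehat\vartheta_k|>V(k)^{1/2}\big)\le e^{-m/8}\le n^{-3}.
\]
So outside an event of probability at most $n^{-2}$ we have $|\widetilde\vartheta_k-\vartheta(f)|\le b_k+V(k)^{1/2}$ for all $k\in\mathcal K_n$. Since $b_k$ decreases and $V(k)$ increases, this implies $B(k)\le8b_k^2$. For any $k\in\mathcal K_n$, the definition of $\widehat k$ then yields
\[
(\widetilde\vartheta_{\widehat k}-\widetilde\vartheta_k)^2\le B(k\wedge\widehat k)+8V(k\vee\widehat k)\le2\big(B(k)+8V(k)\big)\le16\big(b_k^2+V(k)\big).
\]
Therefore $(\widetilde\vartheta_{\widehat k}-\vartheta(f))^2\le36(b_k^2+V(k))$. Since $\vartheta(f)\in[0,L]$, the projection does not increase the error, and it bounds the error by $L$ on the exceptional event.
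\end{proof}

\section{Proofs of Section \ref{mm}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Only the lower bound remains, and we use two hypotheses. Let $p_0$ be a smooth density that vanishes on $(-\infty,-\log2]$, is positive to the right of this point, and has a Gaussian right tail.

Fix an integer $\nu\ge2\gamma+4$. Choose a smooth $\psi$ supported in $[-1/2,1/2]$, with $\psi(0)=1$, with $\psi\ge0$ on $[0,\infty)$, and with vanishing moments of orders $0,\dots,\nu-1$. The moments can be adjusted by bumps in $[-1/2,-1/4]$. Put $\psi_j=\psi(2^j\cdot)$ and $\omega_j=\omega(2^j)$. For a fixed $j_0\ge0$ define
\[
D_J=\sum_{j=j_0}^J2^{j(1-2q)}\omega_j^{-2}\asymp\Delta(2^J).
\]
For large $n$ let $J\ge j_0$ be maximal with $D_J2^{2J(\beta+q)}\le n$. Since $D_{J+1}\le CD_J$, maximality gives $r_n\lesssim D_J/n$. With a small constant $\varepsilon_0$ set
\[
\eta=\frac{\varepsilon_0}{\sqrt{nD_J}},\qquad a_j=\eta\,2^{j(1-q)}\omega_j^{-2},\qquad g=\sum_{j=j_0}^Ja_j\psi_j,\qquad p_1=p_0+g .
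\]

\emph{Membership.} We have $\int g=0$ and
\[
\|g\|_{C^\beta}\le C\sum_ja_j2^{j\beta}\le C\eta D_J2^{J(\beta+q)}\le C\varepsilon_0.
\]
So for small $\varepsilon_0$ and large $L$ both $p_0$ and $p_1$ correspond to densities in $\D(\beta,L)$.

\emph{Separation.} In all three cases $\vartheta[\psi_j]\gtrsim2^{-jq}$. Hence
\[
\vartheta[p_1]-\vartheta[p_0]\gtrsim\sum_ja_j2^{-jq}=\eta D_J=\varepsilon_0\sqrt{D_J/n}.
\]

\emph{Divergence.} We bound $\chi^2=\int(g*\mu)^2/(p_0*\mu)$. The Fourier transform of $\psi$ satisfies $|\widehat\psi(t)|\le C\min(|t|^\nu,|t|^{-\nu})$, so $\sum_j|\widehat\psi(2^{-j}t)|\le C$. Also $\omega(2^jv)\le C\omega_j\max(|v|^{-\gamma},|v|)$. By Plancherel, Cauchy--Schwarz and [G1],
\[
\|g*\mu\|_2^2\lesssim\sum_ja_j^24^{-j}\int|\widehat\psi(2^{-j}t)|\,\omega(t)^2dt\lesssim\sum_ja_j^22^{-j}\omega_j^2=\eta^2D_J .
\]
The function $g*\mu$ vanishes to the right of $u_*=\log\max U+1/2$. On $[u_0-1,u_*]$ the continuous function $p_0*\mu$ is positive. So this interval contributes $O(\eta^2D_J)$ to $\chi^2$.

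For $y\le u_0-1$, condition [G2] gives $\varphi(y-v)\asymp\varphi(y)$ for $|v|\le1/2$, whence $(p_0*\mu)(y)\gtrsim\varphi(y)$. Taylor's formula and the vanishing moments give
\[
|(g*\mu)(y)|\le C\sum_ja_j2^{-j(\nu+1)}\varphi(y)\le C\eta\,\varphi(y).
\]
This range contributes $O(\eta^2)=O(\eta^2D_J)$. Altogether $n\chi^2\le C\varepsilon_0^2$. The two-point bound \cite[Theorem 2.2]{Tsy} yields $\mathcal R_n\gtrsim D_J/n\gtrsim r_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
On the subclass $N(0)=N(1/4)$, and $f$ vanishes near $1/4$. After a change of scale, Proposition \ref{pr:risk} estimates $N(0)$ with squared error of the order \eqref{eq:rate} for $q=1$. This is no larger than the rate for $q=0$. The tail bound gives $N(0)\ge1/C$. Project the estimator of $N(0)$ onto $[1/C,L]$, and those of $N(1)$ and $f(1)$ onto $[0,L]$. The resulting ratios attain the stated rates.

The hypotheses in the preceding proof belong to the subclass. Their values of $N(0)$ differ by
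\[
\Big|\int e^{-u}g(u)\,du\Big|\le C\sum_ja_j2^{-j(\nu+1)}\le C2^{-j_0\nu}\eta D_J .
\]
For large $j_0$ this is a small fraction of the difference of the numerators. So the ratios are still separated by a constant multiple of $\eta D_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
If [G0] holds, Lemma \ref{lem:stair} and Proposition \ref{pr:risk}, with $\omega(t)=(2+|t|)^{-\nu'}$, give a polynomial rate.

Suppose that [G0] fails. As $W$ is even, continuous and positive, there is a sequence of frequencies $T\to\infty$ with $W(T)=T^{-\nu_T}$ and $\nu_T\to\infty$. Fix $b>1$. Apply the two-constants theorem in the rectangle $|c|<1/2$, $|t-T|<b+1$, slit along $i[T-1,T+1]$. It gives
\[
|\M_U(it)|\le CT^{-\varepsilon_b\nu_T}\qquad\text{for }|t-T|\le b,
\]
where $\varepsilon_b>0$ depends only on $b$.

Put $\sigma=\log T$, $a=T^{-\beta-6}$ and $p_0(u)=1/(2\cosh^2u)$, and let
\[
g(u)=a\,\frac{d}{du}\Big(e^{-u^2/(2\sigma)}\cos(Tu+\phi)\Big),
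\]
with $\phi=-\pi/2$ if $q=0$ and $\phi=0$ if $q=1$. Then $\int g=0$, and $|\vartheta[g]|\ge a/2$ for large $T$. For functional (iii) this follows by integrating by parts. Moreover
\[
|g(u)|\le CaTe^{-u^2/(4\sigma)}\le CaT^5e^{-2|u|},\qquad \|g\|_{C^\beta[-1,1]}\le CaT^{\beta+2}.
\]
So for large $T$ we have $|g|\le p_0$, and both $p_0$ and $p_0+g$ correspond to members of $\D(\beta,L)$.

The Fourier transform of $g$ satisfies $|\widehat g(t)|\le a|t|\sqrt{2\pi\sigma}\,e^{-\sigma(|t|-T)^2/2}$. Splitting Plancherel's integral according to whether $||t|-T|\le b$, we find
\[
\|g*\mu\|_2^2\le C\big(T^{-2\varepsilon_b\nu_T}+T^{-b^2/2}\big).
\]
Since $b$ is arbitrary, $\|g*\mu\|_2$ decays faster than any power of $T$. So does $\|g*\mu\|_1$, because $|g*\mu|\le p_0*\mu$ and $p_0*\mu$ has exponentially small mass outside $[-T,T]$.

Fix $\nu>0$ and take $n=\lceil T^\nu\rceil$. The total variation distance between the two laws of the sample tends to zero. Hence $\mathcal R_n\gtrsim a^2\gtrsim n^{-(2\beta+12)/\nu}$ along the sequence. As $\nu$ is arbitrary, no polynomial rate holds.
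\end{proof}

\paragraph{Tools from real geometry}
We use the theorem of Comte, Lion and Rolin \cite{CLR} in the following form. If a globally subanalytic family of sets of dimension at most $d$ has finite $d$-dimensional volumes, then the volume is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. Recall also that a globally subanalytic function of one variable is analytic off a finite set, and has a convergent Puiseux expansion on each side of each point.

For smooth $K$ we need two facts about $A$.
\begin{itemize}
\item[(a)] \emph{$A$ is smooth on $\mathcal P$ up to the boundary, where $\partial_rA\ne0$. It is analytic there if $K$ is.} In the interior this holds because the planes meet $\partial K$ transversally. At depth $v$ below a tangent plane, the Morse lemma with parameters gives $A=\int_{|y|^2\le v}J(\theta,y)\,dy$ with $J>0$ smooth, respectively analytic. The circular means of $J$ are smooth, respectively analytic, functions of $|y|^2$, and the claim follows.
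\item[(b)] \emph{$\partial_r^2\sqrt A<0$ in the interior.} By positive curvature, the midpoint of two points of $K$ at distance at least $2v$ is the centre of a ball of radius $v^2/C$ in $K$. So the section at height $r$ contains the Minkowski mean of the sections at heights $r\pm v$, enlarged by a disc of that radius. Now apply the Brunn--Minkowski inequality.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
By conjugation it suffices to consider $t\ge0$. On bounded ranges of $t$ condition [G1] is automatic, since $\M_U$ is holomorphic and not identically zero. We shall show in each case that, uniformly for $|c|\le\delta_0$ as $t\to\infty$,
\begin{equation}\label{eq:asy}
\M_U(s)=\omega(t)\Big(\sum_{j}b_je^{su_j}+o(1)\Big),
\end{equation}
with finitely many distinct real $u_j$ and with coefficients $b_j$ not all zero. This implies [G1]. Indeed the functions $v\mapsto e^{ivu_j}$ are linearly independent on $[-1,1]$, so
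\[
\int_{t-1}^{t+1}\Big|\sum_jb_je^{ivu_j}\Big|^2dv\gtrsim\sum_j|b_j|^2\qquad\text{uniformly in }t.
\]

\emph{Part (i).} For a polytope, the signs of $\langle x,\theta\rangle-r$ at the vertices $x$ split $\mathcal P$ into finitely many semialgebraic sets. On each of them the vertices of the section are rational functions of $(\theta,r)$. So $A$ is semialgebraic. For analytic $K$ the function $A$ is globally subanalytic by (a).

Apply \cite{CLR} to the sets $\{A\le z\}\subset\mathcal P$. It follows that $G(u)=\Pz(\log U\le u)$ is analytic off points $u_1<\dots<u_J=\log\max U$. For small $v>0$,
\begin{equation}\label{eq:pui}
G(u_j\pm v)=\sum_{\alpha,l}c^\pm_{j,\alpha,l}\,v^\alpha\log^lv .
\end{equation}
The series converges and may be differentiated termwise. Here $l$ takes finitely many values, and the exponents $\alpha$ are rationals with a common denominator. They are non-negative because $G$ is bounded.

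Near $-\infty$ there is an expansion of the same kind in the variable $v=e^u$. Since $G$ is positive and tends to zero, its leading term is a positive multiple of $|u|^le^{\alpha_0u}$ with $\alpha_0>0$. Differentiation gives [G2]. Fix $\delta_0<\min(\alpha_0,1/2)$.

Let $G_0$ be a smooth c.d.f.\ that vanishes near $-\infty$ and equals one on $[u_1-1,\infty)$. Then
\[
\M_U(s)=\int e^{su}dG_0(u)-s\int e^{su}(G-G_0)(u)\,du .
\]
Use a smooth partition of unity. The first term and the pieces away from the $u_j$ are $O(t^{-\infty})$, by repeated integration by parts. Near $u_j$ insert \eqref{eq:pui}. For a smooth compactly supported $\chi$ equal to one near zero, the classical endpoint formula \cite[Chapter II]{Wong} reads
\[
\int_0^\infty e^{\pm sv}v^\alpha\log^lv\,\chi(v)\,dv=\partial_\alpha^l\big[\Gamma(\alpha+1)(\mp s)^{-\alpha-1}\big]+O(t^{-\infty}),
\]
where $\Gamma(\cdot)$ is Euler's function. We obtain a complete asymptotic expansion
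\[
\M_U(s)\sim\sum_{j,\alpha,l}d_{j,\alpha,l}\,e^{su_j}s^{-\alpha}\log^ls .
\]
The contributions from the two sides of $u_j$ may cancel when $j<J$. But $1-G$ vanishes to the right of $u_J$ and is positive to the left. If its leading term there is a multiple of $v^{\alpha_*}\log^{l_*}v$, then $d_{J,\alpha_*,l_*}\ne0$. Let $\gamma$ be the least $\alpha$ that carries a non-zero coefficient, and $\ell$ the largest $l$ occurring with it. Then \eqref{eq:asy} holds and $\gamma\le\alpha_*$.

To bound $\alpha_*$, translate $K$ so that it contains a ball around the origin, and let $S$ be a section of maximal area. The set $(1-v)S$ has distance at least $v/C$ from $\partial K$. So every plane whose parameters are within $v/C$ of those of its plane cuts $K$ in a set containing a congruent copy of $(1-v)S$. Therefore $\Pz(U\ge(1-v)\max U)\gtrsim v^3$, and $\alpha_*\le3$.

\emph{Parts (ii) and (iii).} Let $K$ be smooth. By (a), $U^2$ has a smooth positive density on some interval $[0,z_0)$. This gives [G2], and shows that small sections, localised by a smooth function of $A$, contribute $O(t^{-\infty})$ to $\M_U$.

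By (b), $A(\theta,\cdot)$ has exactly one critical point, which is non-degenerate. Hence $A_*$ is smooth, and it is analytic if $K$ is. Stationary phase in $r$ \cite[Section 7.7]{Hor} gives
\begin{equation}\label{eq:sp}
\M_U(s)=\frac{e^{-i\pi/4}}{t^{1/2}}\int_{S^2}A_*^{s/2}w_0\,d\theta+\frac1{t^{3/2}}\int_{S^2}A_*^{s/2}w_1\,d\theta+O(t^{-5/2}).
\end{equation}
Here $w_0(\theta)$ is smooth and positive, and $w_1(\theta,c)$ is smooth.

If $A_*$ is constant, \eqref{eq:sp} is \eqref{eq:asy} with index $(1/2,0)$. If $K$ is analytic and $A_*$ is not constant, the critical set of $A_*$ is a null set. The image of $w_0\,d\theta$ under $\log A_*$ is then absolutely continuous. By the Riemann--Lebesgue lemma $\M_U(it)=o(t^{-1/2})$, so $\gamma>1/2$. Taylor's formula at a maximum of $A$ gives $\Pz(U\ge(1-v)\max U)\gtrsim v^{3/2}$, so $\gamma\le\alpha_*\le3/2$.

If $A_*$ is a Morse function, stationary phase on $S^2$ turns \eqref{eq:sp} into \eqref{eq:asy} with index $(3/2,0)$. The coefficient belonging to the maximal value of $A_*$ is not zero, because all maxima contribute with the same phase. For a triaxial ellipsoid, $A_*=\pi a_1a_2a_3/\rho$ is a Morse function.

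Next let $T$ be invertible and $Q=(T^\top T)^{-1}$. The map $T$ sends planes with normal $\theta$ to planes with normal proportional to $T^{-\top}\theta$, and multiplies their areas by $|\det T|\langle Q\theta,\theta\rangle^{1/2}$. Up to a diffeomorphism of $S^2$ and an additive constant, the logarithm of the maximal section function of $TK$ is therefore
\[
\log A_*(\theta)+\tfrac12\log\langle Q\theta,\theta\rangle .
\]
Adding $v\theta^\top+\theta v^\top$ to $Q$, with $v\perp\theta$, changes its gradient at $\theta$ by $v/\langle Q\theta,\theta\rangle$. By the parametric transversality theorem it is a Morse function for almost every $Q$. Since $T\mapsto Q$ is a submersion, the same holds for almost every $T$.

\emph{Part (iv), spheroids.} The critical set of $A_*$ consists of two non-degenerate poles and the equator, which is non-degenerate in the transversal direction. In the first integral of \eqref{eq:sp} the equator contributes a non-zero term of order $t^{-1/2}$, and the poles contribute $O(t^{-1})$. So the index is $(1,0)$.

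\emph{Part (iv), cube.} We show that $U^2$ has a density that is locally bounded on $(0,\infty)$ and jumps at some point. Then $G$ is continuous, and the non-constant terms of \eqref{eq:pui} have $\alpha\ge1$, with no logarithm at $\alpha=1$. The jump produces a non-zero coefficient $d_{j,1,0}$, so the index is $(1,0)$.

Take $K=[-1/2,1/2]^3$. By symmetry let $r\ge0$ and $\theta=(\theta_1,\theta_2,\theta_3)$ with $\theta_1\ge\theta_2\ge\theta_3>0$. Then $A(\theta,\cdot)$ is the log-concave density of $\sum_j\theta_jV_j$, with $V_j$ independent and uniform on $[-1/2,1/2]$. Put $r_0=(\theta_1-\theta_2-\theta_3)_+/2$.

The planes with $r<r_0$ have $A=1/\theta_1$. Since $\theta_1$ is uniformly distributed on the sphere, their contribution to the law of $U^2$ has a bounded density. It vanishes below $1$ and has a positive limit from the right at $1$. It remains to prove that the planes with $r>r_0$ contribute a continuous density on $(0,\infty)$.

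Let $\Lambda$ be the trapezoidal density of $\theta_2V_2+\theta_3V_3$. It has slope $-1/(\theta_2\theta_3)$ between $(\theta_2-\theta_3)/2$ and $(\theta_2+\theta_3)/2$. For $r_0\le r\le\theta_1/2$,
\[
-\partial_rA=\frac{\Lambda(\theta_1/2-r)-\Lambda(\theta_1/2+r)}{\theta_1}\ge\frac{\min(r-r_0,\theta_3)}{\theta_1\theta_2\theta_3}\ge r-r_0 .
\]
At $r=\theta_1/2$ we have $|\partial_rA|=1/(\theta_1\theta_2)\ge A$. By log-concavity $|\partial_rA|\ge A$ persists for larger $r$ in the support. Thus $|\partial_rA|\gtrsim r-r_0$ wherever $A\ge z_0$, for any fixed $z_0>0$. Log-concavity also gives $\log(A_*/A)\le(r-r_0)|\partial_rA|/A$. Together these show that
\[
|\partial_rA|\gtrsim(A_*-A)^{1/2}\qquad\text{where }A\ge z_0 .
\]
The density in question, at $z\ge z_0$, is a multiple of $\int_{A_*>z}|\partial_rA|^{-1}d\theta$, with the derivative taken at the point where $A=z$. The integrand is continuous in $z$ except at $z=A_*(\theta)$, and it is dominated by $C|A_*-z|^{-1/2}$. We claim that, uniformly in $z$,
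\begin{equation}\label{eq:sub}
\operatorname{area}\{\theta:|A_*(\theta)-z|\le\varepsilon\}\le C\varepsilon^{2/3}.
\end{equation}
Then the integrands are bounded in $L^{5/4}$, and Vitali's theorem gives the required continuity.

Where $\theta_1\ge\theta_2+\theta_3$ we have $A_*=1/\theta_1$, and \eqref{eq:sub} is clear. The remaining positive directions, no longer ordered, are proportional to $(x_2+x_3,\,x_3+x_1,\,x_1+x_2)$ with $x$ in the standard simplex. Area on the simplex is comparable to area on the sphere. In terms of the elementary symmetric polynomials $e_2,e_3$ of $x$,
\[
A_*=|\theta|\,\frac{4\theta_2\theta_3-(\theta_2+\theta_3-\theta_1)^2}{4\theta_1\theta_2\theta_3}=\frac{e_2\sqrt{2(1-e_2)}}{e_2-e_3}.
\]
We examine the gradient of this function on the closed simplex.
\begin{itemize}
\item Off the medians, $(e_2,e_3)$ are local coordinates and $\partial A_*/\partial e_3>0$.
\item On the median $\theta_2=\theta_3$, with $v=\theta_1/\theta_2\in(0,2]$, we have $A_*=(4-v)\sqrt{v^2+2}/4$. Its derivative is $-(v-1)^2/(2\sqrt{v^2+2})$.
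\item Near a vertex put $(x_2,x_3)=(v y,v(1-y))$. Then $A_*$ is analytic in $(v,y)$, and $\partial_vA_*=\sqrt2\,(y(1-y)-1/2)+O(v)$ is bounded away from zero.
\end{itemize}
So the centre is the only critical point. Use polar coordinates $(\xi,\phi)$ around it, with $\phi=0$ on a median. By symmetry, the quadratic and cubic Taylor terms are multiples of $\xi^2$ and $\xi^3\cos3\phi$. The formula on the median shows that the first vanishes and the second does not. Hence $|\nabla A_*|\gtrsim\xi^2$ on the whole simplex.

The level curves are algebraic of bounded degree. By Crofton's formula their length in a disc of radius $\xi$ is $O(\xi)$. Apply the coarea formula on the dyadic annuli outside the disc of radius $\varepsilon^{1/3}$. This bounds the area in \eqref{eq:sub} by
\[
C\varepsilon^{2/3}+C\sum_{2^{-j}\ge\varepsilon^{1/3}}\varepsilon\,2^{j}\le C\varepsilon^{2/3},
\]
which completes the proof.
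\end{proof}

\end{document}
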